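\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Quot}{\mathrm{Quot}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

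\title{Murphy's law and the fixed locus of the Quot scheme in dimension 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider the locus fixed by $\GG_m^d$ in the Quot scheme of finite length quotients of $\mathcal{O}^r$ on $\AA^d_\ZZ$. Schmiermann proved that it is smooth if $d \leq 2$ or $r \leq 2$, and that it satisfies Murphy's law if $d \geq 4$ and $r \geq 3$. We settle the remaining case $d = 3$. Here Murphy's law fails for every $r$: all points of characteristic 2 lift modulo 4, and for every prime $p$, all irreducible components lying in characteristic $p$ are generically nonreduced. However, as soon as $r \geq 3$, every reduced singularity type occurs on the underlying reduced scheme.
\end{abstract}

\section{Introduction}
Vakil \cite{Vak} made precise what it means for a moduli space to be singular in every possible way. We will use his notion together with two weaker ones, the first of which is due to Jelisiejew \cite{Jel}.

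\begin{definition}
A \emph{singularity type} is a class of pointed schemes of finite type over $\ZZ$ under the equivalence relation generated by smooth pointed morphisms. A scheme $X$ satisfies
\begin{itemize}
\item \emph{Murphy's law} if every singularity type occurs on $X$;
\item \emph{Murphy's law up to retraction} if every singularity type has a representative $(Y,y)$ for which there are an open $U \subseteq X$ and a morphism $(U,x) \to (Y,y)$ with a section;
\item \emph{Murphy's law up to nilpotents} if every singularity type of a reduced scheme occurs on $X_\red$.
\end{itemize}
\end{definition}

The Hilbert scheme of points on $\AA^{16}$ satisfies Murphy's law up to retraction \cite{Jel}. Looking for similar behavior in low dimension, Schmiermann \cite{Sch} studied the scheme
\[
F_{r,d} := \coprod_{n \geq 0} \left(\Quot^n_{\mathcal{O}^r/\AA^d/\ZZ}\right)^T,
\]
where $T = \GG_m^d$ acts by scaling the coordinates. By \cite[Theorem 2]{Sch}, it is smooth over $\ZZ$ exactly when $d \leq 2$ or $r \leq 2$, and it satisfies Murphy's law when $d \geq 4$ and $r \geq 3$. For $d = 3$ and $r \geq 3$, that paper leaves open whether Murphy's law holds, and asks which singularities occur. Our main result completes the classification.

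\begin{theorem} \label{thm:main}
Let $d$ and $r$ be nonnegative integers.
\begin{enumerate}
\item The scheme $F_{r,d}$ satisfies Murphy's law if and only if $d \geq 4$ and $r \geq 3$. The same is true for Murphy's law up to retraction.
\item The scheme $F_{r,d}$ satisfies Murphy's law up to nilpotents if and only if $d \geq 3$ and $r \geq 3$.
\end{enumerate}
\end{theorem}

The new case is $d = 3$, and it follows from two more precise statements. The first gives an arithmetic obstruction, which does not depend on the rank.

\begin{theorem} \label{thm:lift}
Let $r$ be arbitrary.
\begin{enumerate}
\item If $k$ is a perfect field of characteristic 2, then every $k$-point of $F_{r,3}$ lifts to the ring $W_2(k)$ of Witt vectors of length 2. The same holds for $\Quot^n_{\mathcal{O}^r/\AA^3/\ZZ}$.
\item For every prime $p$, every irreducible component of $F_{r,3}$ which lies over $\Spec \FF_p$ as a set is generically nonreduced.
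\end{enumerate}
\end{theorem}

The second shows that all obstructions disappear when nilpotents are ignored.

\begin{theorem} \label{thm:univ}
Let $r \geq 3$, and let $Z$ be an affine scheme of finite type over $\ZZ$. Then there are an open subscheme $U \subseteq F_{r,3}$ and a smooth surjective morphism $U_\red \to Z_\red$.
\end{theorem}

In particular, the components in Theorem~\ref{thm:lift}(2) exist for every $p$ when $r \geq 3$. The singularity type of $\Spec \FF_p$ never occurs on $F_{r,3}$, so inverting finitely many primes does not restore Murphy's law. Theorem~\ref{thm:lift}(1) also shows that the whole Quot scheme of points on $\AA^3$ fails Murphy's law, even up to retraction. This is the case $d = 3$ of another question in the introduction of \cite{Sch}.

Our obstruction says nothing about the fiber over $\QQ$. We do not determine whether $F_{r,3} \otimes \QQ$, with its given scheme structure, has all singularity types of finite type over $\QQ$.

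\subsection{Proof overview}
A finite length module on $\AA^3$ is a triple of commuting matrices. Such triples are the critical points of $\tr(X[Y,Z])$, as is familiar from Donaldson--Thomas theory \cite{BBS}. The obstruction to lifting modulo $p^2$ is therefore a linear form on first order deformations. It can be nonzero: De Clercq \cite{DC} has found commuting triples without commuting lifts. We show that for a graded module, it vanishes on every deformation that extends to $k[\eps]/\eps^p$. The proof uses the cyclic group action on a $p$-th tensor power. The relation between tensor powers, Frobenius twists and Witt vectors is well known, see \cite{Kal, DFL}. For $p = 2$ the extension condition is empty. At the generic point of a generically reduced component, we verify it after pulling back along $(x,y,z) \mapsto (x^p,y^p,z^p)$.

For Theorem~\ref{thm:univ} we use Schmiermann's description of $F_{3,3}$ by configurations of points and lines whose incidence graph is a string graph. The usual proofs of Mn\"ev--Sturmfels universality \cite{LV} do not control this property. Recent work of Roy \cite{Roy} restricts the degrees of the incidence graph instead. We use chains of perspectivities to carry a tuple of collinear points across any other string, up to projective equivalence. This allows us to copy and multiply cross-ratios. The multiplication is a product formula for quadrilaterals on a sphere, in the spirit of Fomin and Pylyavskyy \cite{FP}. Addition comes from one configuration of eight quadrilaterals, which we only describe set-theoretically.

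Section~\ref{sec:quot} collects what we need from \cite{Sch}, and Section~\ref{sec:lift} proves Theorem~\ref{thm:lift}. The string graphs are built in Section~\ref{sec:inc} and used in Section~\ref{sec:eq} to prove Theorem~\ref{thm:univ}. The main result is deduced in Section~\ref{sec:appl}.

\subsection{Notation and conventions}
Schemes are over $\ZZ$, and graphs are finite. Points of $\PP^1$ over a base are called distinct if they are distinct in every fiber, and non-incidence of a point and a line is understood in the same way. Graded modules over a polynomial ring in $x,y,z$ are $\ZZ^3$-graded, with the variables in degrees $\mathbf{e}_1, \mathbf{e}_2, \mathbf{e}_3$. We put $\one = (1,1,1)$.

\section{The fixed locus} \label{sec:quot}
For a noetherian ring $R$, the $R$-points of $F_{r,3}$ are the graded quotients of $R[x,y,z]^r$ that are finite and flat over $R$, where the $r$ generators have degree 0. See \cite[Section 2.3]{Sch}.

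\begin{lemma} \label{lem:gens}
Let $R \to R'$ be a surjection of Artinian local rings, and let $M$ be the quotient given by an $R'$-point of $F_{r,3}$. Every graded lift of $M$ that is finite and free over $R$ comes from a lift of this point to $F_{r,3}(R)$. Without the gradings, the same holds for the Quot scheme.
\end{lemma}
\begin{proof}
Lift the $r$ generators, in degree 0 in the graded case, and apply Nakayama's lemma.
\end{proof}

\begin{definition}
Let $G$ be a graph in which each vertex $v$ has a \emph{type} $j_v \in \{1, \ldots, r-1\}$, with adjacent vertices of different types. Its \emph{incidence scheme} $C_G \subseteq \prod_v \Gr(j_v, r)$ is the closed subscheme of tuples $(E_v)$ such that $E_v \subseteq E_w$ whenever $v,w$ are adjacent and $j_v < j_w$. A \emph{drawing} of $G$ is a family of nonempty, compact, path-connected sets $K_v \subseteq \RR^2$ such that distinct vertices $v,w$ are adjacent exactly when $K_v$ meets $K_w$.
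\end{definition}

\begin{theorem}[{\cite[Lemma 15 and Theorem 18]{Sch}}] \label{thm:sch}
If $G$ has a drawing, then $C_G$ is isomorphic to an open and closed subscheme of $F_{r,3}$.
\end{theorem}

\section{Lifting modulo $p^2$} \label{sec:lift}
In this section, $k$ is a perfect field of characteristic $p$. We use multiplication by $p$ to identify $k$ with $pW_2(k)$. A lift of a module to $W_2(k)$ is always required to be free over $W_2(k)$.

\subsection{The obstruction}
Let $M$ be a $k[x,y,z]$-module given by commuting $n \times n$ matrices $X_0, Y_0, Z_0$. On triples of matrices, define
\[
\delta(A,B,C) = \big([B,Z_0] + [Y_0,C],\ [C,X_0] + [Z_0,A],\ [A,Y_0] + [X_0,B]\big).
\]
The \emph{cocycles}, meaning the elements of $\ker \delta$, are the first order deformations of the commuting triple. Their quotient by the triples $([h,X_0],[h,Y_0],[h,Z_0])$ is $\Ext^1(M,M)$. If $M$ is graded, then a triple has degree $\mathbf{a}$ when its entries have degrees $\mathbf{a} + \mathbf{e}_1$, $\mathbf{a} + \mathbf{e}_2$, $\mathbf{a} + \mathbf{e}_3$. This gives the usual grading on $\Ext^1(M,M)$.

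The map $\delta$ is the Hessian of $\tr(X[Y,Z])$, so it is self-adjoint for the perfect pairing
\[
\langle (A,B,C), (P,Q,R) \rangle = \tr(AP + BQ + CR).
\]
Choose lifts $\tilde X, \tilde Y, \tilde Z$ of the matrices to $W_2(k)$, and write $([\tilde Y,\tilde Z], [\tilde Z,\tilde X], [\tilde X,\tilde Y]) = p\,o$. Adding $p\lambda$ to the lifts adds $\delta\lambda$ to $o$, so the restriction of $\langle -, o \rangle$ to cocycles does not depend on them. By the Jacobi identity it descends to a linear form
\[
o_M \colon \Ext^1(M,M) \to k.
\]

\begin{lemma} \label{lem:obs}
If $o_M = 0$, then $M$ lifts to $W_2(k)$. If $M$ is graded and $o_M$ vanishes in degree $-\one$, then $M$ has a graded lift.
\end{lemma}
\begin{proof}
If $o_M = 0$, then $o$ lies in $(\ker \delta)^\perp = \operatorname{im} \delta$. Write $o = \delta\lambda$ and subtract $p\lambda$ from the lifts. In the graded case, start with homogeneous lifts. Then $o$ is orthogonal to all triples of degree other than $-\one$, so $o_M = 0$. We may replace $\lambda$ by its part of degree 0.
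\end{proof}

\subsection{Cyclic tensor powers}
Put $\mathcal{R} = W_2(k)[\eps]/\eps^{p+1}$. Let $X, Y, Z$ be $n \times n$ matrices over $\mathcal{R}$ that commute modulo $(p, \eps^p)$, and let $X_0, Y_0, Z_0$ be their reductions to $k$. There are matrices $P, Q, R$ over $k$ with
\[
([Y,Z], [Z,X], [X,Y]) \equiv \eps^p (P,Q,R) \pmod p.
\]
The Jacobi identity gives
\begin{equation} \label{eq:jacobi}
[X_0,P] + [Y_0,Q] + [Z_0,R] = 0.
\end{equation}
Write $X^{(p)}$ for the matrix obtained by raising each entry of $X$ to the power $p$.

\begin{lemma} \label{lem:cyclic}
In $\mathcal{R}$ we have $\tr\big((XYZ)^p\big) - \tr\big((XZY)^p\big) = \tr\big(X^{(p)}[Y^{(p)},Z^{(p)}]\big)$.
\end{lemma}
\begin{proof}
Let $\sigma$ be the cyclic shift on $V = (\ZZ^n)^{\otimes p}$, and write $\ZZ[\sigma]$ for the group ring of the cyclic group of order $p$. Then $V = V' \oplus (\bar V \otimes \ZZ[\sigma])$, where $V'$ is spanned by the fixed basis vectors and $\bar V$ by one basis vector from each free orbit. Put $\nu = 1 + \sigma + \cdots + \sigma^{p-1}$. An endomorphism $S$ commuting with $\sigma$ is given by four blocks
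\[
\bar S \in \End(\bar V)[\sigma], \qquad a \colon \bar V \to V', \qquad b \colon V' \to \bar V, \qquad S' \in \End(V'),
\]
through $S(v \otimes \sigma^i) = \sigma^i \bar S v + av$ and $S(v') = bv' \otimes \nu + S'v'$. This description remains valid after base change to any commutative ring.

For $u \in \End(\bar V)[\sigma]$, let $\theta(u)$ be the coefficient of $\sigma^{-1}$ in its trace, and let $u(1)$ be its value at $\sigma = 1$. Multiplying out the blocks of three such endomorphisms gives
\begin{equation} \label{eq:blocks}
\tr(\sigma S_1S_2S_3) = \tr(S_1'S_2'S_3') + p\,\Theta(S_1,S_2,S_3),
\end{equation}
where
\[
\Theta(S_1,S_2,S_3) = \theta(\bar S_1 \bar S_2 \bar S_3) + \sum_{i \in \ZZ/3} \Big( \tr\big(\bar S_i(1)\, b_{i+1} a_{i+2}\big) + \tr\big(S_i'\, a_{i+1} b_{i+2}\big) \Big).
\]
The trilinear form $\Phi(S_1,S_2,S_3) = \Theta(S_1,S_2,S_3) - \Theta(S_1,S_3,S_2)$ is invariant under cyclic permutations. We need two further properties of it.

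First, for an arbitrary endomorphism $\rho$ of $V$, put $\mathrm{Nm}(\rho) = \sum_{i=0}^{p-1} \sigma^i \rho \sigma^{-i}$. If $S_1' = 0$, then
\begin{equation} \label{eq:norm}
\Phi(S_1,S_2,S_3) = \Theta(S_1,[S_2,S_3],1) \quad \text{and} \quad \Theta(S_1, \mathrm{Nm}(\rho), 1) = \tr(\sigma S_1 \rho).
\end{equation}
Over $\ZZ$, both identities follow from \eqref{eq:blocks} after multiplication by $p$. They are multilinear, so they hold over every commutative ring.

Second, work modulo $p$ and put $t = \sigma - 1$. Then $\FF_p[\sigma] = \FF_p[t]/t^p$ and $\nu = t^{p-1}$, and $\theta$ takes the coefficient of $t^{p-1}$ in the trace. Let $H$ act by $j$ on $\bar V \otimes t^j$ and by 0 on $V'$. Then $[H,S]$ commutes with $\sigma$, and its blocks are $(t\partial_t \bar S,\, 0,\, (p-1)b,\, 0)$. This derivation multiplies each term of $\Theta$ by $p-1$. Hence
\begin{equation} \label{eq:euler}
\sum_{i \in \ZZ/3} \Phi([H,S_i], S_{i+1}, S_{i+2}) = -\Phi(S_1,S_2,S_3)
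\end{equation}
over every $\FF_p$-algebra.

Now take $(S_1,S_2,S_3) = (X^{\otimes p}, Y^{\otimes p}, Z^{\otimes p})$. For any matrix $U$ we have $\tr(\sigma U^{\otimes p}) = \tr(U^p)$ and $(U^{\otimes p})' = U^{(p)}$. By \eqref{eq:blocks}, it is therefore enough to show that $\Phi(S_1,S_2,S_3) = 0$ in $\mathcal{R}/p$. Over this ring, $[S_{i+1},S_{i+2}] = \mathrm{Nm}(\rho_i)$ with
\[
\rho_1 = \eps^p P \otimes (Y_0Z_0)^{\otimes (p-1)}, \quad
\rho_2 = \eps^p Q \otimes (Z_0X_0)^{\otimes (p-1)}, \quad
\rho_3 = \eps^p R \otimes (X_0Y_0)^{\otimes (p-1)}.
\]
Equations \eqref{eq:euler} and \eqref{eq:norm} give
\[
-\Phi(S_1,S_2,S_3) = \sum_i \tr(\sigma [H,S_i] \rho_i) = \tr\Big(\sigma H \sum_i [S_i,\rho_i]\Big).
\]
Finally,
\[
\sum_i [S_i,\rho_i] = \eps^p \big([X_0,P] + [Y_0,Q] + [Z_0,R]\big) \otimes (X_0Y_0Z_0)^{\otimes (p-1)},
\]
which is zero by \eqref{eq:jacobi}.
\end{proof}

\subsection{Vanishing of the obstruction}
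Call a class in $\Ext^1(M,M)$ \emph{extendable} if it is the linear term of a flat deformation of $M$ over $k[\eps]/\eps^p$. For $p = 2$, every class is extendable.

\begin{proposition} \label{prop:vanish}
Suppose that $M$ is graded or that $p = 2$. Then $o_M(\lambda) = 0$ for every extendable class $\lambda$.
\end{proposition}
\begin{proof}
Choose a commuting triple over $k[\eps]/\eps^p$ whose linear term $(A,B,C)$ represents $\lambda$, and lift it to matrices $X,Y,Z$ over $\mathcal{R}$. We compute the coefficient of $\eps^p$ on both sides of Lemma~\ref{lem:cyclic}.

The coefficient of $\eps$ in $w = \tr(X[Y,Z])$ is $p\,o_M(\lambda)$. Let $\phi$ be the endomorphism of $\mathcal{R}$ that acts as Frobenius on $W_2(k)$ and sends $\eps$ to $\eps^p$. Then the coefficient of $\eps^p$ in $\phi(w)$ is $p\,o_M(\lambda)^p$. We have $\phi(X) \equiv X^{(p)}$ modulo $p$, and likewise for $Y$ and $Z$. So $\phi(w) - \tr(X^{(p)}[Y^{(p)},Z^{(p)}])$ is $p$ times a linear combination of entries of the commutators of $X^{(p)}, Y^{(p)}, Z^{(p)}$. Modulo $p$, these entries are $p$-th powers of multiples of $\eps^p$, and so they vanish. The right hand side in Lemma~\ref{lem:cyclic} is thus $\phi(w)$.

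For the left hand side, put $\Pi = XZY$ and $E = X[Y,Z]$, and write $E = pE_1 + \eps^p E_2$. A product with two factors $E$ is divisible by $p\eps^p$, and a product with three is zero. Moreover $\tr(E^2) = 2p\eps^p \tr(E_1E_2)$, so $\tr(E^p) = 0$ for every $p$. Grouping the words in $(\Pi + E)^p$ into cyclic orbits, we get
\[
\tr\big((\Pi+E)^p\big) - \tr(\Pi^p) = p \tr(\Pi^{p-1}E).
\]
Comparing the two sides gives
\begin{equation} \label{eq:formula}
o_M(\lambda)^p = \tr\big(\Pi_0^{p-1} X_0 P\big), \qquad \text{where } \Pi_0 = X_0Y_0Z_0.
\end{equation}

Suppose that $M$ is graded, and let $h$ act by $a_1$ on $M_{(a_1,a_2,a_3)}$. Then $[h,X_0] = X_0$ and $[h,Y_0] = [h,Z_0] = 0$. Multiply \eqref{eq:jacobi} by $\Pi_0^{p-1}h$ and take the trace. The result is $\tr(\Pi_0^{p-1}X_0P) = 0$, as required.

Suppose instead that $p = 2$. Choose $X,Y,Z$ without terms in $\eps^2$, so that $P = [B,C]$. Then \eqref{eq:formula} reads $o_M(\lambda)^2 = \tr(X_0^2Y_0Z_0[B,C])$. Replacing $X_0$ by $X_0 + 1$ changes neither the cocycles nor the form $o_M$. Hence $\tr(Y_0Z_0[B,C]) = 0$ for every cocycle. Apply this to the cocycle $(X_0A, X_0B, X_0C)$. Since $[B,X_0] = [A,Y_0]$ and $[C,X_0] = [A,Z_0]$, we obtain
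\begin{align*}
0 &= \tr(X_0^2Y_0Z_0[B,C]) + \tr\big(\Pi_0([A,Y_0]C - [A,Z_0]B)\big) \\
&= o_M(\lambda)^2 + \tr\big(\Pi_0 A([Y_0,C] + [B,Z_0])\big) = o_M(\lambda)^2. \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Part 1 follows from Proposition~\ref{prop:vanish} and Lemmas~\ref{lem:obs} and~\ref{lem:gens}.

If part 2 fails, then $F_{r,3}$ has a point $\eta$ whose local ring is a field $K$ of characteristic $p$. Put $S = K[x,y,z]$ and $\tau = xyz$. Let $M$ be the graded $S$-module given by $\eta$, and let $(L, \partial)$ be a finite graded free resolution of $M$, with a fixed homogeneous basis.

Take $\lambda \in \Ext^1(M,M)_{-\one}$. Represent it by a map $\mu \colon L_\bullet \to L_{\bullet - 1}$ of degree $-\one$, so that the associated first order deformation is resolved by $\partial + \eps\mu$. The class $\tau\lambda$ has degree 0, so it defines a graded deformation over $K[\eps]/\eps^2$. By Lemma~\ref{lem:gens}, this deformation comes from a morphism $\Spec K[\eps]/\eps^2 \to F_{r,3}$ extending $\eta$. As the local ring at $\eta$ is $K$, it is the base change of $M$ along $a \mapsto a + \eps Da$ for some derivation $D$ of $K$. It is therefore also resolved by $\partial + \eps D\partial$, where $D$ acts on coefficients. It follows that
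\[
\tau\mu = D\partial + [h,\partial]
\]
for some $S$-linear map $h \colon L_\bullet \to L_\bullet$.

The operator $\nabla = D + [h,-]$ is a derivation of the ring $\End_S(\bigoplus_i L_i)$ with $\nabla\tau = 0$ and $\nabla\partial = \tau\mu$. Its truncated exponential $\sum_{j<p} \eps^j\nabla^j/j!$ is multiplicative modulo $\eps^p$. Hence
\begin{equation} \label{eq:arc1}
\partial + \tau \sum_{j=1}^{p-1} \eps^j \mu_j, \qquad \text{where } \mu_j = \nabla^{j-1}\mu/j!,
\end{equation}
has square zero modulo $\eps^p$.

Let $\psi \colon S \to S$ be the $K$-algebra map that raises each variable to the power $p$. It makes $S$ a free module over itself, on the monomials with all exponents less than $p$. The graded module $M^* = M \otimes_{S,\psi} S$ has finite length and is resolved by $\psi(\partial)$. Consider
\begin{equation} \label{eq:arc2}
\psi(\partial) + \sum_{j=1}^{p-1} \eps^j \tau^{p-j} \psi(\mu_j).
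\end{equation}
The substitution $\eps \mapsto \tau\eps$ is injective on $S[\eps]/\eps^p$, and it turns \eqref{eq:arc2} into the image of \eqref{eq:arc1} under $\psi$. So \eqref{eq:arc2} has square zero. Being a complex of free modules that lifts a resolution, it resolves a flat deformation of $M^*$ over $K[\eps]/\eps^p$. The linear term of this deformation is
\[
\lambda \otimes \tau^{p-1} \in \Ext^1(M,M) \otimes_{S,\psi} S = \Ext^1(M^*,M^*).
\]
Every class of degree $-\one$ in $\Ext^1(M^*,M^*)$ has this form. Indeed, the only solution of $p\mathbf{a} + \mathbf{b} = -\one$ with $0 \leq b_i < p$ is $\mathbf{a} = -\one$, $\mathbf{b} = (p-1)\one$.

Let $k$ be an algebraic closure of $K$. We have shown that $\Ext^1(M^*_k,M^*_k)_{-\one}$ is spanned by extendable classes. By Proposition~\ref{prop:vanish} and Lemma~\ref{lem:obs}, the module $M^*_k$ has a graded lift to $W_2(k)$. The part of this lift in degrees $p\ZZ^3$, viewed as a module over $W_2(k)[x^p,y^p,z^p]$, is a graded lift of $M_k$. Lemma~\ref{lem:gens} now gives a morphism $\Spec W_2(k) \to F_{r,3}$ with image $\eta$, and thus a ring homomorphism $K \to W_2(k)$. This is impossible, because $p \neq 0$ in $W_2(k)$.
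\end{proof}

\section{Incidence schemes from networks} \label{sec:inc}
We turn to Theorem~\ref{thm:univ}. In this section $r = 3$, so the two types of vertices stand for points and lines in $\PP^2$.

\subsection{Drums and networks}
We use the cross-ratio
\[
[a,b,c,d] = \frac{(d-a)(b-c)}{(d-c)(b-a)}, \qquad \text{so that } [0,b,\infty,d] = d/b.
\]
It is unchanged when the four points are reversed, and inverted when they are shifted cyclically by one place.

\begin{definition}
Let $n \geq 4$, and let $(i_1, \ldots, i_m)$ be a nonempty word in $\ZZ/n$. The \emph{drum} of \emph{width} $n$ with this word is the following graph on the sphere. Start with a cycle $(v_1, \ldots, v_n)$, the \emph{initial tuple}. For $i = i_1, \ldots, i_m$ in turn, add a vertex $v'$ outside the current cycle and join it to $v_{i-1}$ and $v_{i+1}$. This creates a face $(v_{i-1}, v_i, v_{i+1}, v')$, called a \emph{quadrilateral}. Then let $v'$ take the place of $v_i$ in the cycle. The last cycle is the \emph{final tuple}. The initial and final tuples bound the two remaining faces.

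A \emph{network} is a finite disjoint union of drums, together with a set of disjoint pairs of quadrilaterals, each pair carrying a sign $\pm 1$. Let $V$ be its set of vertices. The \emph{scheme of the network} is the scheme $N$ of all $z \in (\PP^1)^V$ such that:
\begin{enumerate}
\item the four points of each quadrilateral are distinct;
\item for each drum, some $g \in \PGL_2$ maps the initial tuple to the final tuple;
\item for each pair with sign $e$, the two cross-ratios $\kappa, \kappa'$ satisfy $\kappa' = \kappa^e$.
\end{enumerate}
\end{definition}

By condition 1, each initial tuple contains three distinct points. So $g$ is unique, and $N$ is a locally closed subscheme of $(\PP^1)^V$. Each new vertex of a drum is determined by the earlier ones and a cross-ratio. Hence the initial tuples and the cross-ratios define an immersion of $N$ into a product of copies of $\PP^1$ and $\GG_m$.

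Each instance of condition 2 or 3 can be written in the following form, which we call a \emph{link}. One face has corners $a_1, \ldots, a_n$ in counterclockwise order, another has corners $b_1, \ldots, b_n$ in clockwise order, and there is a (unique) $g \in \PGL_2$ with $g(z_{a_i}) = z_{b_i}$ for all $i$. For condition 2, this holds because the two ends of a drum are oppositely oriented. For condition 3, either sign is obtained by a suitable choice of $b_1$. Each face belongs to at most one link.

\subsection{Chains of perspectivities}
For a point or line $e$ in $\PP^2$, let $\PP(e) \cong \PP^1$ be the scheme of lines or points incident with $e$. If a point and a line $e, e'$ are not incident, then incidence defines an isomorphism $\PP(e) \to \PP(e')$, over any base. A \emph{chain} on a line $\ell$ is a sequence $\ell = e_0, e_1, \ldots, e_s = \ell$, alternating between lines and points, in which no two consecutive terms are incident. Composing these isomorphisms, a chain gives an automorphism of $\ell$. It is classical that every automorphism arises in this way. We need a smooth version of this fact.

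\begin{lemma} \label{lem:chain}
Let $\ell$ be a line over an algebraically closed field. There is a family of chains on $\ell$ with $s = 12$ whose parameter space maps smoothly onto $\Aut(\ell)$.
\end{lemma}
\begin{proof}
Choose affine coordinates with $\ell = \{y = 0\}$. Put $m = \{y = 1\}$, $O = (0:1:0)$, and $O' = (u:1:w)$ with $w \neq 1$. The chain $\ell, O, m, O', \ell$ gives the map $x \mapsto (x-u)/(1-w)$. So the choices of $O'$ are identified with the stabilizer $B_q \subseteq \Aut(\ell)$ of the point $q$ at infinity, and $q$ can be any point of $\ell$.

Concatenate three such chains, for points $q, q', q$ with $q \neq q'$. The resulting map is the multiplication $B_q \times B_{q'} \times B_q \to \Aut(\ell)$. It is smooth because the Lie algebras of $B_q$ and $B_{q'}$ span that of $\Aut(\ell)$. It is surjective because $B_qB_{q'} \cdot q = \ell$.
\end{proof}

\begin{proposition} \label{prop:network}
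Let $N$ be the scheme of a network. There are a graph $G$ with a drawing, an open subscheme $U \subseteq C_G$, and a smooth surjective morphism $U \to N$.
\end{proposition}
\begin{proof}
Choose a small closed disc in each face of each drum. Inside each face, join the corners to the boundary of the disc by disjoint arcs. This gives marked points on the boundary, in the same cyclic order as the corners. For $v \in V$, let $K_v$ be the union of the arcs starting at $v$. Remove from each sphere a point outside all arcs and discs, and place the resulting pictures side by side in the plane, preserving orientation. Finally, choose an arc $K_\ell$ that avoids the discs and meets every $K_v$. Here and below, we take all sets of the drawing to be polygonal, with finite pairwise intersections.

We now have a drawing of the graph with one line $\ell$ and points $v \in V$, all adjacent to $\ell$. On the open subscheme where $\ell$ avoids a fixed point of $\PP^2$, projection from that point identifies $\ell$ with $\PP^1$. This open subscheme is $\AA^2 \times (\PP^1)^V$. After imposing condition 1, which is open, we have the required morphism with all links left out. We add the links one at a time. Let $G$ and $U$ be the graph and the open subscheme constructed so far, and consider a new link $(a_i), (b_i)$.

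\medskip
\emph{The drawing.} Choose a simple arc from the first disc of the link to the second, which otherwise avoids all discs. Let it start between the marks of $a_n$ and $a_1$, and end between those of $b_n$ and $b_1$. In general position, it meets the existing drawing in finitely many transverse crossings, each of which lies on only one of the sets. Replace it by $n$ nearby parallel copies. Since the two cyclic orders are opposite, the copies extend inside the two discs to disjoint arcs $\gamma_i$ from the mark of $a_i$ to the mark of $b_i$.

List the vertices of $G$ whose sets are crossed, in order and with repetitions, and put $\ell$ at both ends of the list. Insert new vertices to obtain a sequence
\[
\ell = e_0, e_1, \ldots, e_s = \ell
\]
of alternating types, in which $e_1, \ldots, e_{13}$ are new and no two old vertices are consecutive. Cut each $\gamma_i$ into consecutive closed subarcs $\gamma_{i,0}, \ldots, \gamma_{i,s}$, in parallel for all $i$. Do this in such a way that if $e_j$ is old and $0 < j < s$, then the corresponding crossing lies in the interior of $\gamma_{i,j}$. Represent each new $e_j$ by a short arc that crosses $\gamma_{1,j}, \ldots, \gamma_{n,j}$ and meets nothing else. For $0 < j < s$, let $\gamma_{i,j}$ represent a new vertex $y_{i,j}$, whose type is opposite to that of $e_j$. Add $\gamma_{i,0}$ to $K_{a_i}$ and $\gamma_{i,s}$ to $K_{b_i}$, and write $y_{i,0} = a_i$ and $y_{i,s} = b_i$.

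This is a drawing of a graph $G'$. Its new edges join $y_{i,j}$ to $y_{i,j+1}$ for $0 \leq j < s$, and $y_{i,j}$ to $e_j$ for $0 < j < s$. The discs of the remaining links are untouched.

\medskip
\emph{The incidence scheme.} Let $E \to U$ parametrize the positions of the new vertices $e_j$ for which $e_0, \ldots, e_s$ is a chain. It is open in a product of $U$ with projective planes, so it is smooth over $U$. The automorphism $g$ of the chain defines a $U$-morphism $f \colon E \to U \times \PGL_2$. Over $E$, the new edges determine $y_{i,1}, \ldots, y_{i,s-1}$ successively from $z_{a_i}$. The only remaining condition is $g(z_{a_i}) = z_{b_i}$. So $f^{-1}(U_1)$ is an open subscheme of $C_{G'}$, where
\[
U_1 = \{(u,g) \in U \times \PGL_2 \mid g(z_{a_i}) = z_{b_i} \text{ for all } i\}.
\]
Since $g$ is unique, $U_1$ is the subscheme of $U$ on which the new link holds.

We claim that the smooth locus $E^\circ$ of $f$ maps onto $U \times \PGL_2$. Fix a geometric point of $U$. Let $e_1, \ldots, e_{12}$ vary in the family of Lemma~\ref{lem:chain}, and fix positions for the other new $e_j$ so as to get a chain. This is possible because each of them only has to avoid its two neighbors. The resulting family maps smoothly onto $\PGL_2$. So every element of $\PGL_2$ is attained at a point where the differential of $f$ along the fiber is surjective. The source and target of $f$ are smooth over $U$, so $f$ is smooth at such a point. This proves the claim.

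Hence $E^\circ \cap f^{-1}(U_1)$ is an open subscheme of $C_{G'}$ that is smooth and surjective over $U_1$. This completes the inductive step.
\end{proof}

\section{Encoding equations} \label{sec:eq}

\subsection{Three drums}
In this subsection we work over an algebraically closed field. Fix a drum and prescribe cross-ratios $\kappa_j \neq 0, 1$ for its quadrilaterals. An initial tuple $(z_1, \ldots, z_n)$ \emph{closes up} if it extends to a configuration with these cross-ratios that satisfies conditions 1 and 2. In a coordinate with $z_{i-1} = 0$ and $z_{i+1} = \infty$, a step at position $i$ multiplies $z_i$ by the prescribed cross-ratio.

\begin{lemma} \label{lem:monomial}
\begin{enumerate}
\item The \emph{copy drum} has width $4m$ and word $(2,4,\ldots,4m)$. A tuple closes up if and only if $\kappa_1 = \kappa_2^{-1} = \kappa_3 = \cdots = \kappa_{2m}^{-1}$, the odd entries alternate between two distinct points, and no even entry equals either of these points.
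\item The \emph{product drum} has width 4 and word $(2,\ldots,2,4)$, of length at least 2. A tuple closes up if and only if $\prod_j \kappa_j = 1$, $z_1 \neq z_3$ and $z_2, z_4 \notin \{z_1,z_3\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the copy drum, $g$ fixes the odd entries and moves $z_2$, so it has at most two fixed points. Consecutive odd entries are distinct, and therefore they alternate. In both drums we can now take $z_1 = 0$ and $z_3 = \infty$, so that $g$ is multiplication by some $w$. Condition 2 says that the cross-ratios of the copy drum are $w, w^{-1}, w, \ldots$. For the product drum, it says that the last cross-ratio is $w^{-1}$ and that the others have product $w$. The converses follow in the same coordinates.
\end{proof}

\begin{lemma} \label{lem:addition}
The \emph{addition drum} has width 5 and word $(3,2,3,5,1,2,1,4)$. Let $a,b,c,d$ be nonzero scalars, and suppose that the prescribed cross-ratios are
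\begin{equation} \label{eq:eight}
\frac dc, \quad \frac{ad}{bc}, \quad \frac ab, \quad \frac ca, \quad \frac ba, \quad \frac{bc}{ad}, \quad \frac cd, \quad \frac db,
\end{equation}
all different from 1. A tuple closes up if and only if $a - b = c - d$, $z_1 = z_3$, and the points $z_1, z_2, z_4, z_5$ are distinct.
\end{lemma}
\begin{proof}
Suppose that the tuple closes up. Since $ad \neq bc$, the function
\[
t(u) = \frac{c - du}{a - bu}
\]
is a M\"obius transformation.

We first compute the effect of the first four steps. They fix $z_1$ and $z_4$, which are distinct because they lie in the fourth quadrilateral. Take $z_1 = 0$ and $z_4 = \infty$, and put $u = 1 - z_3/z_2 = [z_2,z_1,z_4,z_3]$. The first step fixes $z_2$ and changes $1 - z_3/z_2$ from $u$ to $du/c$. The second fixes $z_3$ and changes it to $bu/a$. The third fixes $z_2$ and changes it back to $u$. Together they multiply both $z_2$ and $z_3$ by $(1 - du/c)/(1 - bu/a)$. The fourth step multiplies $z_5$ by $a/c$. After rescaling, the four steps thus fix $z_1, \ldots, z_4$ and replace $z_5$ by
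\[
z_5^* = z_5/t(u) \qquad (\text{in a coordinate with } z_1 = 0,\ z_4 = \infty).
\]

Now read the positions in the reflected order $3,2,1,5,4$, which inverts the cross-ratios. The last four steps then have the same form as the first four, with $(a,b,c,d)$ replaced by $(d,c,b,a)$. This replaces the function $t(u)$ by $1/t(1/u)$. Up to a projective transformation, these steps therefore fix $z_1,z_2,z_3,z_5^*$ and replace $z_4$ by
\[
z_4^* = t(u^*)\, z_4 \qquad (\text{in a coordinate with } z_3 = 0,\ z_5^* = \infty),
\]
where $u^* = [z_2,z_3,z_5^*,z_1]^{-1} = [z_2,z_1,z_5^*,z_3]$. Condition 2 says that some $g \in \PGL_2$ maps $(z_1,z_2,z_3,z_4,z_5)$ to $(z_1,z_2,z_3,z_4^*,z_5^*)$.

If $z_1 \neq z_3$, then $g$ fixes three distinct points, so $z_4^* = z_4$ and $z_5^* = z_5$. Hence $t(u) = t(u^*) = 1$, and so $u = u^*$. This means that $[z_2,z_1,z_4,z_3] = [z_2,z_1,z_5,z_3]$, which forces $z_4 = z_5$ and contradicts condition 1.

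So $z_1 = z_3$ and $u = u^* = 1$. In a coordinate with $z_1 = z_3 = \infty$, our formulas become
\[
z_5^* - z_4 = t(1)(z_5 - z_4), \qquad z_4^* - z_5^* = t(1)^{-1}(z_4 - z_5^*) = z_4 - z_5.
\]
Thus $g$ is a translation. It fixes $z_2 \neq \infty$, so it is the identity. This gives $t(1) = 1$, that is, $a - b = c - d$. The points $z_1,z_2,z_4,z_5$ are distinct by condition 1 for the first five quadrilaterals.

Conversely, assume the stated conditions, so that $u = 1$ and $t(1) = 1$. In the first four steps, the three old corners of each quadrilateral are distinct; for the second step this uses $d/c \neq 1$. The new corner differs from them because the cross-ratio is not 0 or 1. By the computation above, these steps return the initial tuple up to a projective transformation. By symmetry, the same holds for the last four steps.
\end{proof}

\subsection{Systems of equations}
\begin{definition}
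A scheme $Y$ is in \emph{difference form} if it is the locally closed subscheme of a torus, with coordinates $w_i$, defined by finitely many conditions
\[
w_i \neq 1, \qquad a_j - b_j = c_j - d_j, \qquad c_j \neq d_j, \qquad a_j \neq c_j.
\]
Here $i$ ranges over all coordinates, and $a_j,b_j,c_j,d_j$ are Laurent monomials in the $w_i$ with coefficient 1.
\end{definition}

\begin{lemma} \label{lem:form}
For every affine scheme $Z$ of finite type over $\ZZ$, there is a smooth surjective morphism $Y \to Z$ with $Y$ in difference form.
\end{lemma}
\begin{proof}
Write $Z \subseteq \AA^n$ as the zero scheme of finitely many nonzero polynomials. Homogenize them to forms of positive degree in $x_0, \ldots, x_n$, and substitute $x_i = u_i - v_i$. The zero scheme of the resulting polynomials $f$, restricted to $u_0 \neq v_0$, is smooth and surjective over $Z$.

Each $f$ vanishes when all variables equal 1. So it is a sum of differences $m - m'$ of monomials with coefficient 1. Introduce a new variable $\vartheta$, and write each difference as $(m - \vartheta) + (\vartheta - m')$. We obtain $f = \sum_{j=1}^{l} (c_j - d_j)$, where exactly one of $c_j, d_j$ equals $\vartheta$ for each $j$. Replace the equation $f = 0$ by the equations
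\[
s_j - s_{j-1} = c_j - d_j \qquad (j \in \ZZ/l)
\]
in new variables $s_j$. They say that $f = 0$, that $s_0$ is free, and that the other $s_j$ are determined. Also add the equation $s' - s'' = u_0 - v_0$ in two further variables, so that $u_0 \neq v_0$ is one of the conditions $c_j \neq d_j$. These changes only multiply the scheme by an affine space.

Let $Y$ be the open subscheme on which all coordinates differ from 0 and 1, and the remaining inequalities of the definition hold. It is smooth over $Z$. Over any geometric point of $Z$, we get a point of $Y$ by taking $x_0 = 1$, then general $v_i$, then a general $\vartheta$, and finally general values for $s''$ and for the variables $s_0$.
\end{proof}

\begin{proposition} \label{prop:encode}
Let $Y$ be nonempty and in difference form. Then there is a network whose scheme $N$ admits a smooth surjective morphism $N_\red \to Y_\red$.
\end{proposition}
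\begin{proof}
For each coordinate $w_i$, take a sufficiently wide copy drum, and call its first cross-ratio $w_i$. For each equation $a - b = c - d$, take an addition drum. None of the eight monomials \eqref{eq:eight} takes the value 1 on $Y$, because there
\[
a - b = c - d \neq 0, \qquad d - b = c - a \neq 0, \qquad ad - bc = (a-b)(c-a) \neq 0.
\]
In particular, they are not constant.

Consider a quadrilateral of an addition drum, with corresponding monomial $\prod_i w_i^{e_i}$. Take a product drum with $1 + \sum_i |e_i|$ quadrilaterals. Pair one of them with the given quadrilateral, with sign $-1$. Pair the others with unused quadrilaterals of the copy drums, choosing the signs so that their cross-ratios are the factors $w_i^{\pm 1}$ of the monomial. Doing this for all quadrilaterals of all addition drums defines the network.

By Lemma~\ref{lem:monomial}, at a geometric point of $N$ all cross-ratios are the intended monomials in the $w_i$. By Lemma~\ref{lem:addition}, the point $(w_i)$ then lies in $Y$. The two lemmas also impose conditions on the initial tuples, and these do not involve the $w_i$. They define a scheme $I$ that is open in a power of $\PP^1$ and surjective over $\Spec \ZZ$. Conversely, by the same lemmas, every geometric point of $Y \times I$ gives a point of $N$.

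Both $N$ and $Y \times I$ are thus locally closed subschemes of the space of all cross-ratios and initial tuples, and they have the same geometric points. Therefore $N_\red \cong (Y \times I)_\red = Y_\red \times I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
We may assume that $Z$ is nonempty. A smooth surjection induces a smooth surjection between the reduced subschemes. So Lemma~\ref{lem:form} and Propositions~\ref{prop:encode} and~\ref{prop:network} give smooth surjections
\[
U_\red \to N_\red \to Y_\red \to Z_\red,
\]
where $U$ is open in $C_G$ and the graph $G$ has a drawing. For $r = 3$, we conclude by Theorem~\ref{thm:sch}.

For $r > 3$, we argue as in \cite[Corollary 29]{Sch}. Add a vertex of type 3 adjacent to all vertices of $G$, and draw it as a large disc. The new incidence scheme is a Zariski locally trivial bundle over $\Gr(3,r)$ with fiber $C_G$. It therefore has an open subscheme $U \times \AA^{3(r-3)}$, and Theorem~\ref{thm:sch} applies again.
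\end{proof}

\section{Applications} \label{sec:appl}

\subsection{Dimension 3}
Smooth morphisms induce faithfully flat maps of local rings. Hence the vanishing of a prime $p$ in the local ring depends only on the singularity type. Reducedness of the local ring also depends only on the singularity type.

\begin{corollary} \label{cor:retract}
For every $r$, neither $F_{r,3}$ nor $\coprod_n \Quot^n_{\mathcal{O}^r/\AA^3/\ZZ}$ satisfies Murphy's law up to retraction.
\end{corollary}
\begin{proof}
Suppose that an open subscheme $(U,x)$ maps to a representative of the singularity type of $\Spec \FF_2$. Then $2 = 0$ in $\mathcal{O}_{U,x}$. Let $k$ be an algebraic closure of the residue field at $x$. Theorem~\ref{thm:lift}(1) gives a ring homomorphism $\mathcal{O}_{U,x} \to W_2(k)$, which is a contradiction.
\end{proof}

\begin{corollary}
Let $r \geq 3$, and let $p$ be a prime. Then $F_{r,3}$ has a generically nonreduced irreducible component lying over $\Spec \FF_p$. The singularity type of $\Spec \FF_p$ occurs on $(F_{r,3})_\red$, but not on $F_{r,3}$.
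\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:univ} to $Z = \Spec \FF_p$. The singularity type of $Z$ occurs on $U_\red$. Every irreducible component meeting $U$ lies over $Z$, and is generically nonreduced by Theorem~\ref{thm:lift}(2). A point of $F_{r,3}$ with this singularity type would have a reduced local ring in which $p = 0$. Any component through it would contradict Theorem~\ref{thm:lift}(2).
\end{proof}

\subsection{The classification}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $d \leq 2$ or $r \leq 2$, then $F_{r,d}$ is smooth over $\ZZ$ by \cite[Theorem 2]{Sch}. It is then reduced, and 2 is nonzero in all of its local rings, so all three versions of Murphy's law fail. If $d \geq 4$ and $r \geq 3$, then Murphy's law holds by the same theorem, and it implies both weaker versions. If $d = 3$ and $r \geq 3$, then Murphy's law holds up to nilpotents by Theorem~\ref{thm:univ}. It fails up to retraction by Corollary~\ref{cor:retract}, and hence Murphy's law itself fails.
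\end{proof}

\end{document}
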